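\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\uhp}{\mathbb H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\cm}{\mathrm{cm}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\diag}{diag}
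\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{On theta series of quaternary lattices of prime discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Kitaoka and Hsia that the theta series of the even
positive definite quaternary lattices of prime determinant $p$ that contain a
root are linearly independent. We show that it holds for a given $p$ if and only
if two obstructions vanish. The first comes from newforms of weight two and level
$p$ with even functional equation and vanishing central value. The second comes
from octahedral and icosahedral number fields with prescribed ramification at $2$
and $p$.

Both obstructions occur, the first for $p=389$ and the second for $p=397$, so the
conjecture is false. In the other direction, we deduce that these theta series
always span a space of at least $\frac12-o(1)$ times the predicted dimension.
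\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the linear relations among a distinguished family of
theta series of weight two, those attached to quaternary lattices of prime
determinant that represent $2$. The size of this family equals the dimension of
the space of modular forms in which it lies, and it was conjectured to be a basis.

We first compare these series with the theta series of the ternary lattices
orthogonal to the roots. The comparison map has a kernel, which is a space of
cusp forms of weight one. We then compute this kernel in terms of Artin
representations. Finally, we show that its dihedral part is accounted for exactly
by the lattices that have two orbits of roots. What remains is governed by
octahedral and icosahedral representations. Combined with a theorem of Gross on
ternary theta series, this gives a necessary and sufficient condition for the
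conjecture, and explicit primes for which it fails.

Here are the precise statements. By a \emph{lattice} we mean a positive definite
even lattice, with bilinear form $(x,y)$ and quadratic form $Q(x)=\frac12(x,x)$.
A \emph{root} is a vector $r$ with $(r,r)=2$. Fix a prime $p\equiv1\bmod4$, and
let $\chi_p$ be the quadratic character modulo $p$. If $L$ is a quaternary lattice
of determinant $p$, then
\[
  \theta_L(\tau) \ := \ \sum_{x\in L} q^{Q(x)}, \qquad q=e^{2\pi i\tau},
\]
is a modular form of weight two, level $p$ and character $\chi_p$. These series
lie in a subspace of dimension $\lfloor (p+19)/24\rfloor$, which was studied by
Hecke. Let $\calL$ be the set of isometry classes of such lattices that contain a
root. Kitaoka \cite{Kit} found that $\#\calL$ equals this dimension. This
coincidence led to the following conjecture, see \cite{Kit,Hsi,HH}.

\begin{conjecture}[Kitaoka, Hsia] \label{conj}
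The theta series $\theta_L$ with $L\in\calL$ are linearly independent.
\end{conjecture}

Hsia and Hung \cite{HH} proved the corresponding statement for Siegel theta series
of degree two. We write $\delta(p)$ for the dimension of the space of linear
relations among the $\theta_L$ with $L\in\calL$, and compare it with two
arithmetic invariants.

\begin{definition} \label{def:ze}
(i) Let $z(p)$ be the number of newforms $f\in S_2(\Gamma_0(p))$ with root number
$+1$ and $L(f,1)=0$.

(ii) A finite Galois extension $E/\Q$ is \emph{$p$-admissible} if it is not totally
real, is unramified at all primes other than $2$ and $p$, has ramification index
$2$ at $p$, and has completion $\Q_2(\sqrt{-1},\sqrt5)$ at the primes above $2$.
Set
\[
  e(p) \ := \ \#\{\text{$p$-admissible $S_4$-extensions}\}
        \ + \ 2\,\#\{\text{$p$-admissible $A_5$-extensions}\}.
\]
\end{definition}

\begin{theorem} \label{thm:introMain}
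For every prime $p\equiv1\bmod4$,
\[
  \max\big(z(p),\,e(p)\big) \ \le \ \delta(p) \ \le \ z(p)+e(p).
\]
In particular, Conjecture \ref{conj} holds for $p$ if and only if $z(p)=e(p)=0$.
\end{theorem}

These inequalities come from an exact sequence that describes the space of
relations, see Theorem \ref{thm:sequence}. Neither obstruction is vacuous.

\begin{theorem} \label{thm:introFalse}
Conjecture \ref{conj} is false. It fails for $p=389$, where $z(p)>0$. It also
fails whenever there is a quartic field of discriminant $-4p$ with a prime ideal
of norm $4$, since then $e(p)>0$. This is the case for $p=397$ and $p=433$.
\end{theorem}

The invariant $z(p)$ enters through the work of Gross \cite{Gro}. He showed that it
counts the relations among the theta series of the \emph{ternary} lattices
attached to the maximal orders of the definite quaternion algebra of discriminant
$p$, and he singled out the prime $389$. His example was used by Schulze-Pillot
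\cite{SP} to obtain a relation among theta series of degree two. The failure at
$389$ is a consequence of Gross's example, once we know that a non-trivial ternary
relation cannot become a trivial quaternary one; this is
Proposition \ref{prop:trivial}. The new features of Theorem \ref{thm:introMain}
are the second obstruction and the fact that there are no others.

The passage from ternary to quaternary theta series is a vector-valued version of
the restriction map $\phi(\tau,z)\mapsto\phi(\tau,0)$ on Jacobi forms of index one.
The idea of describing its kernel by forms of one lower weight, with a multiplier
of order four, is due to Arakawa and B\"ocherer \cite{AB1}. In weight two, for
squarefree level and trivial character, they proved that the kernel vanishes, and
applied this to theta series of quaternion orders \cite{AB2}. For the character
$\chi_p$ it does not vanish in general. We show in Theorem \ref{thm:weightone} and
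Proposition \ref{prop:trivial} that its dimension is
\[
  \lfloor h/4\rfloor \ + \ e(p),
\]
where, here and throughout, $h$ is the class number of $\Q(\sqrt{-p})$.

Known estimates for $z(p)$ and $e(p)$ show that about half of the conjectured
dimension is always attained.

\begin{corollary} \label{cor:introHalf}
As $p\to\infty$, the series $\theta_L$ with $L\in\calL$ span a space of dimension at
least $(\frac12-o(1))\,\#\calL$.
\end{corollary}

We do not prove that the conjecture fails for infinitely many primes, nor that
$389$ is the least prime for which it fails.

\section{Rooted lattices and the restriction map}

\subsection{The Weil representation} \label{sec:weil}
We begin with some notation and standard facts, for which we refer to
\cite[\S1.1]{Bru} and \cite[\S5]{Bor}.

A discriminant form $\Delta$ determines a unitary representation $\rho_\Delta$ of
$\Mp_2(\Z)$ on $\C[\Delta]$. On the standard basis and generators it is given by
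\[
  \rho_\Delta(\mathbf T)\,\mathfrak e_\gamma = e^{2\pi iQ(\gamma)}\,\mathfrak e_\gamma,
  \qquad
  \rho_\Delta(\mathbf S)\,\mathfrak e_\gamma
   = \frac{e^{-2\pi i\,\mathrm{sig}(\Delta)/8}}{\sqrt{|\Delta|}}
     \sum_{\beta\in\Delta} e^{-2\pi i(\gamma,\beta)}\,\mathfrak e_\beta .
\]
If $M$ is a lattice of rank $n$ with dual $M'$, then
$\mathrm{sig}(M'/M)\equiv n\bmod 8$ by Milgram's formula, and
\[
  \Theta_M(\tau) \ := \ \sum_{x\in M'} q^{Q(x)}\,\mathfrak e_{x+M}
  \ \in \ M_{n/2}(\rho_{M'/M}).
\]
If $\Delta$ has level $m$, then $\mathfrak e_0$ is an eigenvector for the inverse image
of $\Gamma_0(m)$. Conjugating by $\mathbf S$, we see that the sum of the coordinates
\[
  \Sigma\colon\C[\Delta]\to\C
\]
is an eigenfunctional for the inverse image of $\Gamma^0(m)$. When $|\Delta|=p$, the
representation factors through $\SL_2(\mathbb F_p)$, and the eigencharacter is
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\chi_p(d)$.

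Fix a quadratic non-residue $a$ modulo $p$. The discriminant forms of order $p$ are
\[
  D:=(\Z/p,\ ax^2/p) \qquad\text{and}\qquad D^+:=(\Z/p,\ x^2/p),
\]
of signatures $4$ and $0$ respectively. Those of order two are $(\Z/2,\pm x^2/4)$,
of signature $\pm1$, and we set $A:=(\Z/2,-x^2/4)$. Let $\rho$ and $\rho^+$ be the
subrepresentations of $\rho_D$ and $\rho_{D^+}$ spanned by the vectors
$\mathfrak e_\gamma+\mathfrak e_{-\gamma}$. Each has dimension $(p+1)/2$.

\begin{lemma} \label{lem:irred}
The representations $\rho$ and $\rho^+$ are irreducible, and the functionals $\Sigma$
induce an isomorphism
\[
  \rho\oplus\rho^+ \ \simeq \ \Ind_{\Gamma^0(p)}^{\SL_2(\Z)}\chi_p .
\]
If a modular form is valued in a twist of $\rho$ or $\rho^+$ by a character, and one
of its components vanishes identically, then the form is zero.
\end{lemma}

\begin{proof}
The element $\mathbf T$ acts with distinct eigenvalues on the lines spanned by the
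$\mathfrak e_\gamma+\mathfrak e_{-\gamma}$, so an invariant subspace is a sum of such
lines. The image under $\mathbf S$ of each line has a non-zero
$\mathfrak e_0$-coordinate, and every coordinate of the image of $\mathfrak e_0$ is
non-zero. This proves irreducibility. The two representations are distinguished by
the eigenvalues of $\mathbf T$, so the isomorphism follows from Frobenius reciprocity
and a count of dimensions. For the last claim, the values of a modular form span an
invariant subspace.
\end{proof}

If $L$ is a quaternary lattice of determinant $p$, then $L'/L\simeq D$ by Milgram's
formula, and the isomorphism is unique up to sign. Hence $\Theta_L\in M_2(\rho)$ is
well defined, and its zeroth component is $\theta_L$. By Lemma \ref{lem:irred}, the
space of relations
\begin{equation} \label{eq:R}
  R \ := \ \ker\big(\C[\calL]\to M_2(\rho),\ \ L\mapsto\Theta_L\big)
\end{equation}
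has dimension $\delta(p)$.

\subsection{Orthogonal complements of roots}

\begin{lemma} \label{lem:glue}
(i) Let $L$ be a quaternary lattice of determinant $p$, let $r_1,\dots,r_k\in L$ be
mutually orthogonal roots, and let $M\subset L$ be their orthogonal complement. Then
$k\le2$. Orthogonal projection identifies $M'$ with $L'/\sum\Z r_i$, and
\[
  x \ \mapsto \ \big(x+L,\ (x,r_1)\bmod2,\ \dots,\ (x,r_k)\bmod 2\big)
\]
induces an isomorphism $M'/M\simeq D\oplus A^k$.

(ii) Let $k\in\{1,2\}$, and let $M$ be a lattice of rank $4-k$ and determinant $2^kp$
such that the $2$-part of $M'/M$ is isomorphic to $A^k$. Then $M$ arises as in (i).
Every isometry between two such lattices extends to the quaternary lattices, and
matches the roots $r_i$ in the same way as it matches the summands of $A^k$.
\end{lemma}

\begin{proof}
A sum of $j$ of the roots, with $1\le j\le3$, has $Q=j$ and so does not lie in $2L$.
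Thus any set of at most three of them is linearly independent in $L/2L$, where it
spans a totally isotropic subspace for the bilinear form. This form is
non-degenerate because $p$ is odd. It follows that $k\le2$, and that the map
$L\to(\Z/2)^k$ given by pairing with the $r_i$ is onto.

The projection $L'\to M'$ is onto because $M$ is primitive. An element of its kernel
has the form $\sum n_ir_i/2$ with $n_i\in\Z$, and the surjectivity just proved forces
each $n_i$ to be even. Therefore $M'/M=L'/(M\oplus\sum\Z r_i)$, and the displayed map
identifies this group with $D\times(\Z/2)^k$. The projection of $x$ has norm
$Q(x)-\sum(x,r_i)^2/4$, which proves (i).

For (ii), note that the standard generators $a_1,\dots,a_k$ of $A^k$ are its only
elements of norm $-1/4$. Choose lifts $\tilde a_i\in M'$, and adjoin the vectors
$\tilde a_i+r_i/2$ to the orthogonal sum $M\oplus\Z r_1\oplus\dots\oplus\Z r_k$. The
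result is an even lattice of determinant $p$ in which $M$ is the complement of the
$r_i$. It does not depend on the lifts, and in the situation of (i) it is $L$. The
claim about isometries follows.
\end{proof}

Let $\calK$ be the set of isometry classes of pairs $(L,r)$, with $L\in\calL$ and
$r\in L$ a root. By Milgram's formula, every ternary lattice of determinant $2p$ has
discriminant form $D\oplus A$. Hence $(L,r)\mapsto K=r^\perp$ identifies $\calK$ with
the set of classes of ternary lattices of determinant $2p$.

Let $\sigma$ be the Weil representation of the lattice $\Z r$. Its theta function has
the two components
\[
  \vartheta_i(\tau) \ = \ \sum_{n\equiv i\bmod2} q^{n^2/4}, \qquad i=0,1,
\]
and $\rho_A=\sigma^\vee$. We write an element of $M_{3/2}(\rho\otimes\sigma^\vee)$ as a
pair $G=(G^0,G^1)$ of functions valued in $\rho$, and put
$\Theta_{L,r}:=\Theta_{r^\perp}$.

\begin{definition}
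Define linear maps
\begin{align*}
  \Theta&\colon \C[\calK]\to M_{3/2}(\rho\otimes\sigma^\vee),
     & (L,r)&\mapsto\Theta_{L,r},\\
  \mu&\colon M_{3/2}(\rho\otimes\sigma^\vee)\to M_2(\rho),
     & G&\mapsto G^0\vartheta_0+G^1\vartheta_1 .
\end{align*}
We call $\mu$ the \emph{restriction map}.
\end{definition}

As $x$ runs over a coset of $\Z r$ in $L'$, the integer $(x,r)$ runs over a residue
class modulo $2$. Lemma \ref{lem:glue}(i) therefore gives
\begin{equation} \label{eq:restrict}
  \mu(\Theta_{L,r}) \ = \ \Theta_L .
\end{equation}

\subsection{A theorem of Gross}
The even Clifford algebra gives a bijection between the classes of ternary lattices
$K$ of determinant $2p$ and the conjugacy classes of maximal orders $\mathcal O$ in the
definite quaternion algebra of discriminant $p$, see \cite[Ch.~22]{Voi}. Under this
bijection, $(K',4pQ)$ is the lattice of elements of trace zero in $\Z+2\mathcal O$,
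with the reduced norm. In particular $t:=\#\calK$ is the type number of the algebra.

Let $M^*$ be the space of modular forms of weight $3/2$ on $\Gamma_0(4p)$ whose $n$'th
coefficient vanishes unless $-n\equiv0,1\bmod4$ and $\chi_p(-n)\ne1$.

\begin{theorem}[{Gross, \cite[\S\S12--13]{Gro}}] \label{thm:gross}
The space $M^*$ has dimension $t$, and $t-1$ is the number of newforms in
$S_2(\Gamma_0(p))$ with root number $+1$. The $t$ series
\[
  \sum_{x\in K'}q^{4pQ(x)}, \qquad K\in\calK,
\]
lie in $M^*$, and span a subspace of dimension $t-z(p)$. \qed
\end{theorem}

The dimension of $M^*$ is due to Kohnen \cite{Koh}.

\begin{corollary} \label{cor:gross}
We have $\dim\ker\Theta=z(p)$ and $\dim\coker\Theta\le z(p)$.
\end{corollary}

\begin{proof}
Send $G\in M_{3/2}(\rho\otimes\sigma^\vee)$ to $\Sigma G(4p\tau)$. This takes $\Theta_K$
to the series in Theorem \ref{thm:gross}. Since $\Sigma$ is an eigenfunctional for
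$\Gamma^0(4p)$, every $\Sigma G(4p\tau)$ is a modular form on $\Gamma_0(4p)$ with the same
multiplier as those series. The component of $G$ indexed by $(x,i)\in D\oplus A$, with
$i\in\{0,1\}$, contributes only exponents $n\equiv4ax^2-pi\bmod4p$. Such exponents are
allowed in $M^*$, and they determine $(\pm x,i)$. We have thus embedded
$M_{3/2}(\rho\otimes\sigma^\vee)$ in $M^*$, and both claims follow.
\end{proof}

\subsection{The kernel of the restriction map} \label{sec:kernel}
Let $v$ be the character of $\SL_2(\Z)$ by which the weight three form $\eta^6$
transforms. It factors through $\SL_2(\Z/4)$, and satisfies $v(\mathbf T)=i$ and
$v(-1)=-1$. A character of $\Mp_2(\Z)$ is determined by its value at $\mathbf T$, so
$\det\sigma=v$.

\begin{definition}
For $\epsilon=\pm1$, set
\[
  V^\epsilon \ := \ \{\, f(4\tau) \mid f\in S_1(\Gamma_0(p),\,\chi_p\,v^\epsilon)\,\}
  \ \subset \ S_1(\Gamma_0(16p),\chi_{-4p}).
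\]
The forms in $V^\epsilon$ are supported on exponents $n\equiv\epsilon\bmod4$. Let
$V:=V^+\oplus V^-$, and
\[
  W \ := \ \Big\{\, \sum c(n)q^n\in V^- \ \Big|\ c(n)=0
       \text{ whenever }\chi_p(n)=1 \,\Big\}.
\]
\end{definition}

The first half of the next proof is the argument of \cite{AB1}.

\begin{proposition} \label{prop:kernel}
The kernel of $\mu$ consists of the forms
\[
  G=(\phi\,\vartheta_1,\,-\phi\,\vartheta_0), \qquad \phi\in M_1(\rho\otimes v^{-1}),
\]
and the map $G\mapsto\Sigma\phi(4p\tau)$ is an isomorphism $\ker\mu\simeq W$.
\end{proposition}

\begin{proof}
The Wronskian of $\vartheta_0$ and $\vartheta_1$ has weight three, character $v$, and
order $1/4$ at $\infty$. It is therefore a non-zero multiple of $\eta^6$, and so
$\vartheta_0$ and $\vartheta_1$ have no common zero on $\uhp$. If $\mu(G)=0$, it follows
that $\phi:=G^0/\vartheta_1=-G^1/\vartheta_0$ is holomorphic on $\uhp$. It is bounded at
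$\infty$ because $\vartheta_0$ tends to $1$. The pair $(\vartheta_1,-\vartheta_0)$
transforms with the representation $\sigma^\vee\otimes\det\sigma$, so
$\phi\in M_1(\rho\otimes v^{-1})$. Conversely, each such $\phi$ defines an element of
$\ker\mu$.

No exponent of a form valued in $\rho\otimes v^{-1}$ or $\rho^+\otimes v^{-1}$ is an
integer, so all such forms are cuspidal. By Lemma \ref{lem:irred}, the map
$(\phi,\phi^+)\mapsto\Sigma\phi+\Sigma\phi^+$ is an isomorphism
\[
  M_1(\rho\otimes v^{-1})\oplus M_1(\rho^+\otimes v^{-1})
  \ \simeq \ S_1(\Gamma^0(p),\chi_p\,v^{-1}).
\]
Since $p\equiv1\bmod4$, conjugation by $\diag(p,1)$ preserves $v$. Hence the
substitution $\tau\mapsto4p\tau$ identifies the right hand side with $V^-$. Under this
substitution, the exponents of $\phi$ satisfy $\chi_p(n)\ne1$. The components
$\phi^+_{\pm x}$ with $x\ne0$ account for the exponents $n\equiv4x^2-p\bmod4p$, for which
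$\chi_p(n)=1$. Thus the image of $(\phi,\phi^+)$ lies in $W$ if and only if these
components all vanish. By Lemma \ref{lem:irred}, this means that $\phi^+=0$.
\end{proof}

From now on we identify $\ker\mu$ with $W$.

\section{Forms of weight one and Artin representations}

In this section we determine $W$ modulo its dihedral part. The first step is to
translate the multiplier $v$ into a condition at the prime $2$.

\subsection{A cuspidal representation of $\GL_2(\Q_2)$}
We view $v$ as a character of $H:=\SL_2(\Z_2)$. Say that an irreducible smooth
representation $\pi$ of $\GL_2(\Q_2)$ is \emph{of type $v$} if the sum $\Lambda_\pi$ of
the $v$- and $v^{-1}$-eigenspaces of $H$ in $\pi$ is non-zero. Let
\[
  \mathcal U \ := \ 4^{\Z}\,(1+4\Z_2) \ \subset \ \Q_2^\times .
\]
This is the group of norms from $\Q_2(\sqrt{-1},\sqrt5)$.

\begin{lemma} \label{lem:local}
\begin{enumerate}
\item[(i)] The representations of type $v$ are cuspidal, and form a single orbit under
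twisting by characters of $\Q_2^\times$.
\item[(ii)] If $\pi$ is of type $v$, then $\Lambda_\pi$ has dimension two. The matrices
$\diag(u,1)$ with $u\in\Z_2^\times$ act on it by $\xi_\pi\oplus\xi_\pi\chi_{-4}$, for some
character $\xi_\pi$ of $\Z_2^\times$.
\item[(iii)] A representation is of type $v$ if and only if the projectivization of its
Langlands parameter is a faithful representation of
$\Gal(\Q_2(\sqrt{-1},\sqrt5)/\Q_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\Q_2^\times\GL_2(\Z_2)$, so that $H$ is the kernel of the determinant on $J$.
Conjugation by $\diag(u,1)$ takes $v$ to $v^u$. The orbit of $v$ under $J$ is therefore
$\{v,v^{-1}\}$, and its stabilizer is
\[
  J^0 \ = \ 2^{\Z}\times\big(H\rtimes\{\diag(u,1)\mid u\in1+4\Z_2\}\big).
\]
The character $v$ extends to $J^0$, and the determinant identifies $J^0/H$ with
$\mathcal U$. By Clifford theory, the irreducible representations of $J$ containing
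$v^{\pm1}$ are the two-dimensional representations $\Lambda=\Ind_{J^0}^J\lambda$, where
$\lambda$ is a character extending $v$. Twisting by characters of the determinant permutes
the $\lambda$ transitively. A character fixes $\lambda$ if and only if it is trivial on
$\mathcal U$.

The double cosets of $J$ in $\GL_2(\Q_2)$ are represented by $g_j=\diag(2^j,1)$ with
$j\ge0$. Write $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, so that
$g_j\,n(1)\,g_j^{-1}=n(2^j)$. On any $\Lambda$ as above, the eigenvalues of $n(1)$ are
$\pm i$, whereas those of $n(2^j)$ are real when $j\ge1$. Hence for $j\ge1$, the element
$g_j$ intertwines no two of these representations. By \cite[Theorem 11.4]{BH}, the
representation $\pi=\cInd_J^{\GL_2(\Q_2)}\Lambda$ is irreducible and cuspidal, and by
Mackey's formula $\Lambda_\pi=\Lambda$. Every representation of type $v$ is of this form,
by Frobenius reciprocity. This proves (i) and (ii).

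The parameter $r$ of $\pi$ is irreducible, and it is isomorphic to its twists by the four
characters of $\Q_2^\times/\mathcal U$. Thus $r\otimes r^\vee$ is the sum of these
characters, and the projectivization of $r$ cuts out $\Q_2(\sqrt{-1},\sqrt5)$. Conversely,
all embeddings of $(\Z/2)^2$ in $\PGL_2(\C)$ are conjugate. Any parameter as in (iii) is
therefore a twist of $r$.
\end{proof}

\subsection{A basis of newforms}
For a newform $g$ of weight one, let $\pi=\bigotimes_\ell\pi_\ell$ be the finite part of
its automorphic representation. For a Dirichlet character $\chi$, we write $g\otimes\chi$
for the newform attached to the twist.

\begin{definition}
Let $\calN$ be the set of normalized cuspidal newforms of weight one such that
\begin{enumerate}
\item[(N1)] $\pi_\ell$ is unramified for $\ell\nmid2p$;
\item[(N2)] $\pi_p$ has conductor $p$, and its central character is $\chi_p$ on
$\Z_p^\times$; and
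\item[(N3)] $\pi_2$ is of type $v$, and $\xi_{\pi_2}$ is trivial on $1+4\Z_2$.
\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:basis}
The set $\calN$ is a basis of $V$.
\end{proposition}

\begin{proof}
Let $U\subset\GL_2(\widehat\Z)$ be the group of matrices that are congruent to
$\left(\begin{smallmatrix}*&0\\0&1\end{smallmatrix}\right)$ modulo $4$ and to
$\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ modulo $p$. As
$\det U=\widehat\Z^\times$, strong approximation gives
\[
  S_1\big(\Gamma(4)\cap\Gamma_1(p)\big) \ \simeq \ \bigoplus_\pi\pi^U,
\]
where $\pi$ runs over the representations attached to newforms of weight one. Consider the
idempotent of $\C[\SL_2(\Z/4)]$ belonging to the pair $\{v,v^{-1}\}$. It commutes with
$\GL_2(\Z/4)$, so it acts on each $\pi^U$. On the left it acts through the surjection
$\Gamma_1(p)\to\SL_2(\Z/4)$, and its image is
$S_1(\Gamma_1(p),v)\oplus S_1(\Gamma_1(p),v^{-1})$.

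Imposing the character $\chi_p$ as well, we find that $V$ is the direct sum of the spaces
\[
  \Lambda_{\pi_2}^{\,\diag(\Z_2^\times,1)}\ \otimes\ \pi_p^{U_p}\ \otimes\
  \bigotimes_{\ell\nmid2p}\pi_\ell^{\GL_2(\Z_\ell)},
\]
over those $\pi$ whose central character is $\chi_p$ on $\Z_p^\times$. Such a $\pi_p$ is
ramified. By the theory of newvectors and Lemma \ref{lem:local}(ii), the displayed space is
a line if (N1)--(N3) hold, and is zero otherwise.

Suppose that it is a line, spanned by $f(4\tau)\in V$, and let $g$ be the newform of $\pi$.
Then $f(4\tau)$ is a form of level $16p$ in $\pi$, and $p$ divides the level of $g$. So
$f(4\tau)$ is a linear combination of the forms $g(2^j\tau)$. It is supported on odd
exponents, and so is $g$, because $\pi_2$ is cuspidal. Therefore $f(4\tau)$ is a multiple
of $g$.
\end{proof}

Consider the group of quadratic characters
\[
  X \ := \ \{1,\ \chi_{-4},\ \chi_p,\ \chi_{-4p}\}.
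\]

\begin{lemma} \label{lem:twists}
Let $g\in\calN$, and let $\chi$ be a primitive Dirichlet character. Then
$g\otimes\chi\in\calN$ if and only if $\chi\in X$.
\end{lemma}

\begin{proof}
Condition (N2) says that $\pi_p$ is a principal series representation whose two characters
restrict to $1$ and $\chi_p$ on $\Z_p^\times$. So twisting by $X$ preserves (N1)--(N3).
Conversely, suppose that $g\otimes\chi\in\calN$. Both forms have character $\chi_{-4p}$, so
$\chi^2=1$. By (N1), the character $\chi$ is unramified outside $2p$. By (N3), it is trivial
on $1+4\Z_2$. Hence $\chi\in X$.
\end{proof}

\subsection{Octahedral and icosahedral forms}
We use the bijection between cuspidal newforms of weight one and odd irreducible
two-dimensional complex representations of $\Gal(\overline\Q/\Q)$. It is due to
Deligne--Serre \cite{DS} in one direction, and to Hecke, Langlands, Tunnell \cite{Tun} and
Khare--Wintenberger \cite{KW} in the other. It is compatible with twisting, and with the
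local Langlands correspondence at every prime. A newform has no non-trivial self-twist if
and only if its projective image is $A_4$, $S_4$ or $A_5$.

\begin{definition}
Let $W_\cm$ be the intersection of $W$ with the span of those $g\in\calN$ for which
$g\otimes\chi_{-4p}=g$.
\end{definition}

\begin{theorem} \label{thm:weightone}
We have $\dim W/W_\cm=e(p)$ and $\dim W_\cm\le\lfloor h/4\rfloor$.
\end{theorem}

\begin{proof}
Let $X$ act linearly on $V$ by permuting the basis $\calN$. For $n$ prime to $2p$, the action
of $\chi$ multiplies the $n$'th coefficient by $\chi(n)$. By strong multiplicity one, an
element of $V$ is determined by its coefficients of index prime to $2p$. It follows that $W$
is the eigenspace of $X$ for the character $\psi$ given by
\[
  \psi(\chi_{-4}) \ = \ \psi(\chi_p) \ = \ -1 .
\]
An orbit of $X$ on $\calN$ contributes one dimension to this eigenspace if its stabilizer lies
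in $\ker\psi=\{1,\chi_{-4p}\}$, and contributes nothing otherwise. Thus $\dim W/W_\cm$ is the
number of free orbits, and $\dim W_\cm$ is the number of orbits with stabilizer
$\{1,\chi_{-4p}\}$.

We first bound the second number. A form $g\in\calN$ fixed by $\chi_{-4p}$ is induced from a
ray class character $\omega$ of $\Q(\sqrt{-p})$. Its level $4p\,N(\mathfrak f_\omega)$ divides
$16p$, so the conductor $\mathfrak f_\omega$ divides $2$. The prime $2$ ramifies in
$\Q(\sqrt{-p})$. If $\omega$ were unramified there, its local component would be invariant
under conjugation, and $\pi_2$ would not be cuspidal. The ray class group modulo $2$ has order
$2h$, so there are at most $h$ possibilities for $\omega$. The character $\omega$ differs from
its conjugate, and both induce $g$. There are therefore at most $h/2$ such forms, and at most
$\lfloor h/4\rfloor$ orbits of size two among them.

Now suppose that $g$ lies in a free orbit. By Lemma \ref{lem:twists}, it has no non-trivial
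self-twist. Let $E$ be the field cut out by its projective representation. This field is not
totally real, because the representation is odd. By (N2), inertia at $p$ acts by
$1\oplus\chi_p$. Together with (N1) and Lemma \ref{lem:local}(iii), this shows that $E$ is
$p$-admissible. The group $\Gal(E/\Q)$ is generated by its inertia subgroups, which have order
at most two. It is therefore not $A_4$. By Lemma \ref{lem:twists}, two forms in $\calN$ have
conjugate projective representations if and only if they lie in the same orbit.

Conversely, let $E$ be $p$-admissible with group $S_4$ or $A_5$, and choose an embedding
$\Gal(E/\Q)\to\PGL_2(\C)$. By a theorem of Tate \cite[\S6]{Ser}, it lifts to a representation
$r$ that is unramified outside $2p$. This lift is odd and irreducible. By
Lemma \ref{lem:cyclic} below, the decomposition group of $E$ at $p$ is cyclic. So $r$ is locally
at $p$ a sum of two characters, whose ratio has order two on inertia. After twisting by a
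character of $p$-power conductor, we may assume that inertia at $p$ acts by $1\oplus\chi_p$.
The newform attached to $r$ then satisfies (N1) and (N2). By Lemma \ref{lem:local}(iii), its
component at $2$ is of type $v$. A further twist by a character of $2$-power conductor makes
$\xi_{\pi_2}$ trivial, and gives a form in $\calN$. Its orbit is free.

Up to conjugacy, there is one embedding of $S_4$ in $\PGL_2(\C)$, and there are two of $A_5$.
The number of free orbits is thus $e(p)$.
\end{proof}

We still have to justify the claim about the decomposition group.

\begin{lemma} \label{lem:cyclic}
If $E$ is $p$-admissible and $\Gal(E/\Q)$ embeds in $\PGL_2(\C)$, then the decomposition group
at $p$ is cyclic.
\end{lemma}

\begin{proof}
The obstruction to lifting the projective representation to $\SL_2(\C)$ is a $2$-torsion class
in the Brauer group of $\Q$. We write its local invariants as signs. They equal $1$ at the
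unramified primes. The invariant at $\infty$ is $-1$, because an involution of $\PGL_2(\C)$ lifts
only to elements of order four in $\SL_2(\C)$.

If the completion of $E$ at a prime $\ell$ is a biquadratic field $\Q_\ell(\sqrt b,\sqrt c)$,
then the inverse image of the decomposition group in $\SL_2(\C)$ is the quaternion group. By
Witt's criterion \cite{Wit}, the invariant is the product of Hilbert symbols
$(b,c)_\ell\,(b,b)_\ell\,(c,c)_\ell$. For $\ell=2$ and $(b,c)=(-1,5)$, this product is $-1$. By
reciprocity, the invariant at $p$ is $1$.

The decomposition group at $p$ has a normal subgroup of order two with cyclic quotient, so it is
abelian. If it is not cyclic, it is $(\Z/2)^2$, as it lies in $\PGL_2(\C)$. The completion is
then $\Q_p(\sqrt a,\sqrt p)$. Since $p\equiv1\bmod4$, the invariant is $(a,p)_p=-1$, which is a
contradiction.
\end{proof}

\section{Linear relations among theta series}

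\subsection{Lattices with two orbits of roots}
Forgetting the root gives a surjection $\C[\calK]\to\C[\calL]$, whose kernel we denote by $N$. By
\eqref{eq:restrict}, the map $\Theta$ sends $N$ into $\ker\mu=W$. The elements of $N$ give only
the trivial relation among quaternary theta series. We show that they account for precisely the
dihedral part of $W$.

\begin{proposition} \label{prop:trivial}
The map $\Theta$ restricts to an isomorphism $N\simeq W_\cm$, and both spaces have dimension
$\lfloor h/4\rfloor$.
\end{proposition}

\begin{proof}
Two roots that are not orthogonal are conjugate under the group generated by their reflections.
By Lemma \ref{lem:glue}(i), a lattice $L\in\calL$ therefore has at most two $O(L)$-orbits of
roots. Consequently $N$ has a basis consisting of one element $(L,r)-(L,s)$ for each $L$ with two
orbits, and here $r\perp s$.

We begin by computing $\Theta_{L,r}-\Theta_{L,s}$ for an arbitrary pair of orthogonal roots
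$r,s\in L$. Let $B$ be their orthogonal complement. It is a binary lattice of determinant $4p$,
with $B'/B\simeq D\oplus A^2$. Write $\Theta_B=(\Theta_B^{ij})_{i,j\in\Z/2}$, where each
$\Theta_B^{ij}$ is valued in $\rho$. As in \eqref{eq:restrict},
\[
  \Theta_{L,r}^{\,i}=\sum_j\Theta_B^{ij}\,\vartheta_j
  \qquad\text{and}\qquad
  \Theta_{L,s}^{\,j}=\sum_i\Theta_B^{ij}\,\vartheta_i .
\]
The difference is thus $(\phi\,\vartheta_1,-\phi\,\vartheta_0)$ with
$\phi=\Theta_B^{01}-\Theta_B^{10}$.

Let $C$ be the lattice $(B',4pQ)$. Its Gram matrix is the adjugate of that of $B$, so $C\simeq B$.
Let $C_1$ and $C_2$ be the sublattices of index two in $C$ given by $i=0$ and by $j=0$. Under the
identification of Proposition \ref{prop:kernel},
\begin{equation} \label{eq:binary}
  \Theta_{L,r}-\Theta_{L,s} \ = \ \theta_{C_1}-\theta_{C_2} \ \in \ W .
\end{equation}
We need three properties of the lattices $C_1$ and $C_2$.

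\smallskip
(a) Each $C_k$ represents an odd integer, so it defines a primitive binary form of discriminant
$-16p$. The theta series of non-isometric primitive forms of this discriminant are linearly
independent. Indeed, each such form represents a prime not dividing $2p$, and that prime determines
the form up to isometry, see \cite[\S\S2, 9]{Cox}.

\smallskip
(b) The lattice $C$ is the only even lattice containing $C_k$ with index two. Indeed, the bilinear
form of $C_k$ takes even values, so its quadratic form reduces to a non-zero linear form on
$C_k/2C_k$. There is thus only one non-zero class whose half could be adjoined. It follows that an
isometry between two lattices of the form $C_k$ extends to the corresponding lattices $C$.

\smallskip
(c) If $\ell$ is a prime with $\chi_{-4p}(\ell)=-1$, then the Hecke operator $T_\ell$ annihilates
$\theta_{C_k}$. Indeed, the form is anisotropic modulo $\ell$, so it represents $\ell n$ and
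$n/\ell$ equally often.

\smallskip
A newform annihilated by all the operators in (c) is fixed by $\chi_{-4p}$. Hence \eqref{eq:binary}
and Proposition \ref{prop:basis} show that $\Theta(N)\subset W_\cm$.

Next we prove injectivity. Suppose that $r$ and $s$ lie in different orbits. By (b), an isometry
$C_1\to C_2$ would give an automorphism of $B$ that interchanges the two summands of $A^2$. By
Lemma \ref{lem:glue}(ii), this would extend to an automorphism of $L$ that interchanges $r$ and $s$.
Thus $C_1\not\simeq C_2$. Moreover, either of these lattices determines $B$, and hence $L$, up to
isometry. By (a), the images \eqref{eq:binary} of our basis of $N$ are linearly independent.

Finally, we bound the dimension of the image from below. By genus theory \cite[\S3]{Cox}, the $h$
proper classes of binary forms of discriminant $-4p$ fall into two genera of equal size, according
as their odd values are $1$ or $3$ modulo $4$. Exactly two proper classes have an improper
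automorphism, and one of these is the principal class. The non-principal genus therefore contains
$\lfloor h/4\rfloor$ isometry classes of lattices $B$ with $O(B)=\{\pm1\}$. Over $\Z_2$, such a
lattice has the form $bx^2+cy^2$ with $b\equiv c\equiv3\bmod4$, so the $2$-part of $B'/B$ is $A^2$.
By Lemma \ref{lem:glue}(ii), it is the complement of a pair of orthogonal roots in some
$L\in\calL$. By (b), we have $C_1\not\simeq C_2$. By (a) and (b), the resulting $\lfloor h/4\rfloor$
elements \eqref{eq:binary} of $\Theta(N)$ are linearly independent. Since
$\dim W_\cm\le\lfloor h/4\rfloor$ by Theorem \ref{thm:weightone}, the proposition follows.
\end{proof}

\begin{remark}
In particular $\#\calL=t-\lfloor h/4\rfloor$. Inserting the classical formula for the type number, we
recover Kitaoka's count $\#\calL=\lfloor(p+19)/24\rfloor$.
\end{remark}

\subsection{The space of relations}
We can now describe the space $R$ defined in \eqref{eq:R}.

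\begin{theorem} \label{thm:sequence}
There is an exact sequence
\[
  0 \ \longrightarrow \ \ker\Theta \ \longrightarrow \ R \ \longrightarrow \ W/W_\cm
    \ \overset{\partial}{\longrightarrow} \ \coker\Theta ,
\]
where $\partial$ is induced by the inclusion $W=\ker\mu\subset M_{3/2}(\rho\otimes\sigma^\vee)$.
Consequently,
\[
  \delta(p) \ = \ z(p)+e(p)-\operatorname{rank}\partial .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:restrict}, the inverse image of $R$ in $\C[\calK]$ is $\Theta^{-1}(W)$. Thus
$R=\Theta^{-1}(W)/N$. The sequence
\[
  0\longrightarrow\ker\Theta\longrightarrow\Theta^{-1}(W)\longrightarrow W
   \longrightarrow\coker\Theta
\]
is exact, and its middle arrow maps $N$ isomorphically onto $W_\cm$ by
Proposition \ref{prop:trivial}. Dividing by these two subspaces gives the sequence in the theorem.
The formula for $\delta(p)$ follows from Corollary \ref{cor:gross} and Theorem \ref{thm:weightone}.
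\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introMain}]
The source of $\partial$ has dimension $e(p)$, and its target has dimension at most $z(p)$ by
Corollary \ref{cor:gross}. Hence $0\le\operatorname{rank}\partial\le\min(z(p),e(p))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:introHalf}]
By Theorem \ref{thm:introMain}, the span has dimension at least
\[
  \#\calL-z(p)-e(p) \ = \ \big(t-z(p)\big)-\lfloor h/4\rfloor-e(p).
\]
Here $t-z(p)-1$ is the number of newforms in $S_2(\Gamma_0(p))$ with $L(f,1)\ne0$. By \cite{IS,KMV},
these make up at least $\frac14-o(1)$ of all newforms, so $t-z(p)\ge(1-o(1))\,p/48$. On the other
hand, Michel and Venkatesh \cite{MV} show that the space of cusp forms of weight one, level $m$ and a
given character has dimension $O_\varepsilon(m^{6/7+\varepsilon})$. Thus
$\lfloor h/4\rfloor+e(p)=\dim W=o(p)$. Since $\#\calL\sim p/24$, the corollary follows.
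\end{proof}

\subsection{Counterexamples}
Admissible octahedral fields can be recognized from their quartic subfields.

\begin{lemma} \label{lem:quartic}
Let $F$ be a quartic field of discriminant $-4p$ that has a prime ideal of norm $4$. Then its Galois
closure $E$ is a $p$-admissible $S_4$-extension.
\end{lemma}

\begin{proof}
The field $E$ is unramified outside $2p$, and is not totally real because the discriminant is
negative. Since $p$ divides the discriminant exactly once, inertia at $p$ is generated by a
transposition.

The prime of norm $4$ is unramified, for otherwise it would be wildly ramified and $2^4$ would divide
the discriminant. Thus $F\otimes\Q_2$ is the product of $\Q_2(\sqrt5)$ and a ramified quadratic field.
It follows that inertia at $2$ is also generated by a transposition. The completion of $E$ at $2$ is
biquadratic, and contains $\sqrt5$ and $\sqrt{-p}$. As $p\equiv1\bmod4$, it equals
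$\Q_2(\sqrt{-1},\sqrt5)$.

Finally, $\Gal(E/\Q)$ is a transitive subgroup of $S_4$ that is generated by its inertia subgroups,
hence by transpositions. It is therefore $S_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introFalse}]
The elliptic curve $y^2+y=x^3+x^2-2x$ has conductor $389$ and root number $+1$, and its $L$-function
vanishes at $s=1$; this is the example in \cite[\S13]{Gro}. Hence $\delta(389)\ge z(389)\ge1$ by
Theorem \ref{thm:introMain}. The assertion about quartic fields follows from the same theorem and
Lemma \ref{lem:quartic}.

For the two remaining primes, consider
\[
\begin{array}{lll}
  P_1=x^4-x^3-3x^2+2, &\quad \operatorname{disc}P_1=-4\cdot397,
     &\quad P_1\equiv x^2\,(x^2+x+1)\bmod2,\\[2pt]
  P_2=x^4-x^3+3x-1, &\quad \operatorname{disc}P_2=-4\cdot433,
     &\quad P_2\equiv (x+1)^2\,(x^2+x+1)\bmod2.
\end{array}
\]
The first polynomial is irreducible modulo $3$. The second has no rational root. A factorization
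$P_2=(x^2+bx+1)(x^2+cx-1)$ over $\Z$ would require $b+c=-1$, $c-b=3$ and $bc=0$, which is impossible.
So both polynomials define quartic fields. Their discriminants are fundamental, so by Stickelberger's
congruence they are the field discriminants. The orders $\Z[x]/(P_i)$ are therefore maximal, and the
factor $x^2+x+1$ gives a prime ideal of norm $4$ in each. Thus $e(397)\ge1$ and $e(433)\ge1$.
\end{proof}

\begin{remark}
For $p=389$ and for $p=397$, the set $\calL$ has $17$ elements. In each case the theta series span a
space of dimension at most $16$.
\end{remark}

\end{document}
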